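\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\FFF}{\mathbf{F}}
\newcommand{\KKK}{\mathbf{K}}
\newcommand{\LLL}{\mathbf{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\PsAut}{\operatorname{PsAut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\OO}{\operatorname{O}}
\def\ge{\geqslant}
\def\le{\leqslant}

\title{Pseudo-automorphism groups over a finite field}
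\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an arbitrary finite field, we construct a smooth projective threefold whose group of
pseudo-automorphisms is virtually free and not finitely generated, and which has infinitely many
forms up to isomorphism in codimension one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Up to a finite kernel, the group of connected components of the automorphism group of a projective
variety is a group of integer matrices. B.\,Mazur~\cite{Mazur} asked whether it is always finitely
generated. A related problem is whether a variety can have infinitely many forms split by a given
quadratic extension of the base field.

The first variety with a discrete and non-finitely generated automorphism group, and the first one
with infinitely many real forms, were found by J.\,Lesieutre~\cite{Lesieutre}. Complex surfaces with
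these properties were constructed by T.-C.\,Dinh and K.\,Oguiso~\cite{DO}, and rational ones
in~\cite{DOY} and~\cite{DOYZ}. In positive characteristic, the constructions depend on a
transcendental parameter. For instance, over an algebraically closed field of odd characteristic~$p$,
a smooth projective surface birational to a K3 surface can have a non-finitely generated automorphism
group if and only if the field is not~$\bar{\FFF}_p$, see~\cite{Oguiso}. We know of no example over a
finite field or its algebraic closure, in any dimension.

Automorphisms of surfaces have two counterparts in higher dimensions. Besides biregular
automorphisms, there are the following maps, which are the natural symmetries of minimal models.

\begin{definition}
A birational map between smooth projective varieties is a \emph{pseudo-isomorphism} if it restricts to
an isomorphism between open subsets whose complements have codimension at least~$2$.
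Pseudo-isomorphisms from $X$ to itself are called \emph{pseudo-automorphisms}; they form a
group~$\PsAut(X)$.
\end{definition}

Every pseudo-isomorphism of surfaces is an isomorphism. We show that, starting from dimension~$3$,
both finiteness properties fail for pseudo-automorphisms over every finite field and over its algebraic
closure.

\begin{theorem}\label{theorem:main}
Let $p$ be a prime number, and let $n\ge 3$. There is a smooth projective variety $X$ of dimension $n$
over $\FFF_p$ such that the following assertions hold for every field $\LLL$ of characteristic~$p$.
\begin{enumerate}
\item[(i)]
The group $\PsAut(X_\LLL)$ has a subgroup of finite index which is free of countably infinite rank.
In particular, $\PsAut(X_\LLL)$ is not finitely generated.
\item[(ii)]
For every separable quadratic extension $\LLL'\supset\LLL$, there are infinitely many smooth
projective varieties over $\LLL$ that are pairwise not pseudo-isomorphic over~$\LLL$, but become
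pseudo-isomorphic to $X_{\LLL'}$ over~$\LLL'$.
\end{enumerate}
\end{theorem}

By assertion~(i), no algebraic group of positive dimension acts faithfully on~$X$, so the lack of
finite generation is not caused by a continuous part of the group. Theorem~\ref{theorem:main} does not
settle the corresponding questions for biregular automorphisms over finite fields.
Remark~\ref{remark:biregular} explains why our method cannot do this.

\medskip
The proof goes as follows. Although $\FFF_p$ has no transcendental elements, the generic fiber of a
fibration over $\PP^1$ is defined over~$\FFF_p(t)$. We take for this fiber a surface of degree
$(2,2,2)$ in $\PP^1\times\PP^1\times\PP^1$ that contains the eight points of~$\{0,\infty\}^3$. Its three
covering involutions permute these points, and the stabilizer of one of them acts on the tangent plane
through an infinite group. Blowing up three infinitely near points then cuts out a subgroup that is not
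finitely generated. On an arbitrary smooth model over~$\PP^1$, automorphisms of the generic fiber may
contract components of other fibers. To exclude this, we choose the surface so that its closure in
$(\PP^1)^4$ is a smooth minimal threefold.

The idea of passing to a stabilizer by means of blow ups is due to Lesieutre~\cite{Lesieutre}, and
infinitely near points on a K3 surface were used for this purpose in~\cite{DO}. The groups generated by
covering involutions of such hypersurfaces are described in~\cite{CO}, and their finite orbits are
studied in~\cite{CD}. To get a smooth threefold over a small field, we vary its equation by $p$-th
powers, a device borrowed from B.\,Poonen~\cite{Poonen}.

Section~\ref{section:groups} contains the group theory we need.
Section~\ref{section:surfaces} deals with surfaces of degree $(2,2,2)$, and
Section~\ref{section:families} with their families over the projective line.
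Birational selfmaps of the resulting threefold are described in Section~\ref{section:Bir}.
The variety $X$ is constructed in Section~\ref{section:blow-ups}, where Theorem~\ref{theorem:main} is
proved.

Throughout the paper $p$ is a fixed prime, and $\KKK=\FFF_p(t)$. Varieties are geometrically integral.
We write $\bar{\LLL}$ for an algebraic closure of a field~$\LLL$, a subscript stands for extension of
scalars, and $\Bir(Y)$ is the group of birational selfmaps of $Y$ over its base field.

\section{Groups}
\label{section:groups}

This section contains two observations on virtually free groups, that is, groups with a free subgroup
of finite index (of any rank). Subgroups of such groups are virtually free. So are extensions of
virtually free groups with finite kernel, because a surjection onto a free group splits.

\begin{lemma}\label{lemma:not-fg}
Let $A$ and $H$ be subgroups of a virtually free group~$\Gamma$, with $H$ finitely generated. Suppose
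that $A\cap H$ has infinite index in $H$ and contains an infinite normal subgroup $N$ of~$H$. Then $A$
is not finitely generated.
\end{lemma}

\begin{proof}
Intersecting $A$, $H$, and $N$ with a free subgroup of finite index in~$\Gamma$, we may assume that
$\Gamma$ is free. The intersection of two finitely generated subgroups of a free group is finitely
generated~\cite{Howson}. So if $A$ were finitely generated, then $A\cap H$ would be as well. But a
finitely generated subgroup of a free group that contains a non-trivial normal subgroup has finite
index~\cite{KS}. Applied to $A\cap H\subset H$, this gives a contradiction.
\end{proof}

Let $\Lambda$ be the lattice with basis $h_1,h_2,h_3$ such that $h_i^2=0$ and $h_i\cdot h_j=2$
for~$i\neq j$.

\begin{lemma}\label{lemma:lattice}
The group $\OO(\Lambda)$ is virtually free. The isometry that fixes $h_1$ and interchanges $h_2$
with $h_3$ has finite centralizer in~$\OO(\Lambda)$.
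\end{lemma}

\begin{proof}
The signature of $\Lambda$ is $(1,2)$, so $\OO(\Lambda)/\{\pm1\}$ is a discrete group of isometries of
the hyperbolic plane. For $\{i,j,k\}=\{1,2,3\}$ it contains the reflection that fixes $h_j$ and $h_k$
and sends $h_i$ to $-h_i+2h_j+2h_k$. These are the reflections in the sides of the ideal triangle with
vertices $h_1,h_2,h_3$. They generate a free product of three groups of order~$2$, which has finite
index since the triangle has finite area. This proves the first assertion.

The centralizer in question preserves the sublattices $\ZZ(h_2-h_3)$ and
\mbox{$\ZZ h_1\oplus\ZZ(h_2+h_3)$}. The primitive isotropic vectors of the latter are $\pm h_1$ and
\mbox{$\pm(-h_1+2h_2+2h_3)$}. Thus the centralizer permutes a finite set that
spans~$\Lambda\otimes\mathbb{Q}$.
\end{proof}

\section{Surfaces of degree $(2,2,2)$}
\label{section:surfaces}

Here we introduce a linear system of surfaces, estimate how often its members are singular, and
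compute the differentials of some of their automorphisms.

Let $P=\PP^1\times\PP^1\times\PP^1$, with affine coordinates $x_1,x_2,x_3$. We call the six surfaces
$\{x_i=0\}$ and $\{x_i=\infty\}$ the \emph{faces} of~$P$. They meet along twelve \emph{edges} and at
eight \emph{vertices}. Let $\iota$ be the involution interchanging $x_2$ and~$x_3$. Denote by $V$ the
$12$-dimensional space over $\FFF_p$ of polynomials
\begin{align*}
F={}&x_1\big(a_0+a_1(x_2^2+x_3^2)+a_2x_2^2x_3^2\big)\\
&+(x_2+x_3)(b_0+b_1x_2x_3)+x_1^2(x_2+x_3)(b_2+b_3x_2x_3)\\
&+x_2x_3(e_0+e_1x_1^2)+x_1(x_2+x_3)(e_2+e_3x_2x_3)+e_4x_1x_2x_3,
\end{align*}
regarded as sections of $\cO_P(2,2,2)$. They are $\iota$-invariant and vanish at all vertices. The space
$V$ is preserved by the inversion of $x_1$ and by the simultaneous inversion of $x_2$ and~$x_3$.

At a vertex we use local coordinates $y_i=x_i$ or $y_i=x_i^{-1}$. The linear part of $F$ equals
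\begin{equation}\label{eq:tangent}
\begin{array}{ll}
a_0y_1+b_0y_2+b_0y_3 &\text{at } (0,0,0),\\
a_1y_1+b_0y_2+b_1y_3 &\text{at } (0,\infty,0),\\
a_2y_1+b_1y_2+b_1y_3 &\text{at } (0,\infty,\infty).
\end{array}
\end{equation}
At the corresponding vertices with $x_1=\infty$, one replaces $b_0,b_1$ by~$b_2,b_3$. The two remaining
vertices are obtained by applying~$\iota$.

Let $Z\subset V\times V$ be the locus of pairs $(F,G)$ for which there is a geometric point of $P$ where
$F$ vanishes to order at least $2$ and $G$ vanishes. This is a closed cone defined over~$\FFF_p$. It
contains all pairs with~$F=0$.

\begin{lemma}\label{lemma:codim}
A general element of $V_{\bar{\FFF}_p}$ defines a smooth surface, and $Z$ has codimension at least $2$
in~$V\times V$.
\end{lemma}

\begin{proof}
For $y\in P(\bar{\FFF}_p)$, let $r(y)$ be the number of linear conditions imposed on $V_{\bar{\FFF}_p}$
by vanishing to order $2$ at~$y$.

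Suppose that $y$ lies on no face. The ratios of elements of $V$ to $x_1x_2x_3$ include
$$
1,\qquad x_1,\qquad x_2+x_3,\qquad x_2^{-1}+x_3^{-1}.
$$
Hence $r(y)\ge 3$, and $r(y)=4$ away from the surface~$x_2^2=x_3^2$.

Suppose that $y$ lies on a face but on no edge. By symmetry, we may assume that the face is $x_1=0$ or
$x_3=0$. Consider, respectively, the triples
$$
x_2x_3,\ \ x_1x_2x_3,\ \ x_2x_3(x_2+x_3)\qquad\text{and}\qquad
x_2+x_3,\ \ x_1(x_2+x_3),\ \ x_1x_2x_3.
$$
The first element of the triple does not vanish at~$y$, and the ratios of the other two to it have
independent differentials at~$y$. Hence~$r(y)\ge 3$.

Suppose that $y$ lies on an edge and is not a vertex. We may assume that the edge is $x_2=x_3=0$, or
$x_2^{-1}=x_3=0$, or $x_1=x_3=0$. Then, respectively, the section $x_1$, or $x_1(x_2^2+x_3^2)$, or
$x_2+x_3$ does not vanish at~$y$, while $x_1(x_2+x_3)$ vanishes to order exactly~$1$.
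Hence~$r(y)\ge 2$. At a vertex one has $r(y)\ge 2$ by~\eqref{eq:tangent}.

It follows that the pairs $(F,y)$ with $F$ singular at $y$ form a set of dimension at most~$11$, which
gives the first assertion. We have also seen that the vertices are the only base points of~$V$. So the
triples $(F,G,y)$ from the definition of $Z$ form a set of dimension at most $11+11$ if $y$ is not a
vertex, and at most $10+12$ if it is. Therefore,~$\dim Z\le 22$.
\end{proof}

\begin{lemma}\label{lemma:point}
The complement of $Z$ in $V\times V$ has an $\FFF_p$-point.
\end{lemma}

\begin{proof}
The section $G=x_1x_2x_3$ vanishes only on the faces. So it is enough to find $F$ that cuts out a
smooth curve on every face. Assume that all $a_i$ and $b_j$ are non-zero. Then such a curve meets the
edges only at the vertices, is smooth there, and away from them has an equation
$$
\alpha x+\alpha'x^{-1}+\beta y+\beta'y^{-1}+\gamma=0.
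$$
At a singular point one has $\alpha x=\alpha'x^{-1}$ and $\beta y=\beta'y^{-1}$, so that
\begin{equation}\label{eq:singular}
\gamma=\pm2\sqrt{\alpha\alpha'}\pm2\sqrt{\beta\beta'}.
\end{equation}
The triples $(\alpha\alpha',\beta\beta',\gamma)$ that occur are
$$
(b_0b_1,b_0b_1,e_0),\quad (b_2b_3,b_2b_3,e_1),\quad (a_0a_1,b_0b_2,e_2),\quad (a_1a_2,b_1b_3,e_3).
$$
For $p=2$, let all coefficients of $F$ be equal to~$1$. For odd $p$, put
$$
a_0=a_2=b_0=b_2=1,\quad a_1=b_1=b_3=-1,\quad e_0=e_1=4,\quad e_2=e_3=e_4=0,
$$
which gives the triples $(-1,-1,4)$ and $(-1,1,0)$. In each case~\eqref{eq:singular} fails.
\end{proof}

Now let $S\subset P_\KKK$ be a smooth surface given by an element of $V_\KKK$ with all $a_i$ and $b_j$
non-zero. Put
$$
\lambda=\frac{b_1b_2}{b_0b_3},\qquad \delta=a_0b_1^2-2a_1b_0b_1+a_2b_0^2.
$$
Every edge meets $S$ transversally at its two vertices. Therefore, the projection
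$S\to\PP^1\times\PP^1$ that forgets $x_i$ is an \'etale double cover over a neighborhood
of~$\{0,\infty\}^2$. Let $\sigma_i\in\Bir(S)$ be its covering involution. It is biregular near the
vertices, interchanges the ends of every edge in the $i$-th direction, and preserves the two
coordinates other than~$x_i$. Define
$$
\tau=\sigma_3\sigma_2,\qquad u=\iota\tau^{-1}\iota\tau,\qquad g=\sigma_1\tau^{-1}\sigma_1\tau.
$$
The functions $x_1$ and $x_3$ are local coordinates on $S$ at the point~$o=(0,0,0)$. Let $(\xi,\eta)$
be the corresponding coordinates on the tangent plane.

\begin{lemma}\label{lemma:differentials}
The maps $\iota$, $u$, and $g$ are biregular near $o$ and fix this point. Their differentials at $o$
send $(\xi,\eta)$ to
$$
\Big(\xi,\ -\eta-\frac{a_0}{b_0}\xi\Big),\qquad
\Big(\xi,\ \eta-\frac{\delta}{b_0b_1^2}\xi\Big),\qquad
\big(\lambda^{-1}\xi,\ \lambda\eta+\mu\xi\big),
$$
respectively, for some~$\mu\in\KKK$.
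\end{lemma}

\begin{proof}
All computations use~\eqref{eq:tangent}, whose first line gives the formula for~$\iota$. The map $\tau$
takes $o$ to $w=(0,\infty,\infty)$ through~$(0,\infty,0)$. In the coordinates $(y_1,y_2)$ on the
tangent plane at~$w$, its differential is
\begin{equation}\label{eq:tau}
(\xi,\eta)\mapsto(\xi,\zeta),\qquad \zeta=-\frac{a_1\xi+b_1\eta}{b_0}.
\end{equation}
The involution $\iota$ fixes $w$ and sends $(\xi,\zeta)$ to $(\xi,-\zeta-a_2\xi/b_1)$. Hence
$\tau^{-1}\iota\tau$ fixes $o$ and has differential
$$
(\xi,\eta)\mapsto\Big(\xi,\ -\eta-\frac{2a_1}{b_1}\xi+\frac{a_2b_0}{b_1^2}\xi\Big).
$$
Composing with $\iota$, we get the formula for~$u$.

The four factors of $g$ move $o$ along the path
$$
o\mapsto w\mapsto(\infty,\infty,\infty)\mapsto(\infty,0,0)\mapsto o.
$$
At the first and the third steps the coordinate $y_1$ of a tangent vector is unchanged. At the second
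and the fourth steps $y_2$ and $y_3$ are unchanged, so $y_1$ is multiplied by $b_3/b_1$ and
by~$b_0/b_2$. Thus $\xi$ is multiplied by~$\lambda^{-1}$. If $\xi=0$, then~\eqref{eq:tau} and its analog
on the face $x_1=\infty$ show that $\eta$ is multiplied by~$(-b_1/b_0)(-b_2/b_3)=\lambda$.
\end{proof}

\section{Families over the projective line}
\label{section:families}

Our next task is to choose $S$ so that its closure in $P\times\PP^1$ is smooth.

\begin{proposition}\label{proposition:Y}
For some $d\ge 3$ there is a smooth hypersurface $Y\subset P\times\PP^1$ of degree $(2,2,2,d)$ over
$\FFF_p$ with the following properties. The generic fiber $S$ of the projection $Y\to\PP^1$ is smooth
and is given by an element of~$V_\KKK$. For this element all $a_i$, all $b_j$, and $\delta$ are
non-zero, and $\lambda$ is transcendental over~$\FFF_p$.
\end{proposition}

\begin{proof}
Let $s$ be a closed point of~$\PP^1$. For $\Phi\in V_\KKK$ regular at~$s$, put
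$$
j_s(\Phi)=\big(\Phi(s),\Phi'(s)\big),
$$
where the derivative is taken with respect to~$t$, or to $t^{-1}$ if~$s=\infty$. Any value of
$j_s(\Phi)$ over the residue field of $s$ can be prescribed by a congruence modulo the square of the
maximal ideal. Say that $\Phi$ is \emph{good} at $s$ if, for some $\psi\in\KKK^*$, the element
$\psi\Phi$ is regular at $s$ and~$j_s(\psi\Phi)\notin Z$. This condition is open in the $s$-adic
topology. By the Jacobian criterion, it implies that the closure of $\{\Phi=0\}$ in $P\times\PP^1$ is
smooth along the fiber over~$s$.

By Lemma~\ref{lemma:codim}, over some finite field $\FFF_q$ we can find the following data:
\begin{itemize}
\item
linearly independent elements $F_1,\ldots,F_4$ of $V$ that define smooth surfaces, have non-zero
$a_i$, $b_j$, and~$\delta$, and satisfy $\lambda(F_1)\neq\lambda(F_2)$;
\item
vectors $v,v'\in V\times V$ spanning a plane whose only geometric point in $Z$ is~$0$.
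\end{itemize}
Choose distinct closed points $s_0,\ldots,s_4\neq\infty$ whose residue fields contain~$\FFF_q$, and
embed these residue fields into~$\bar{\FFF}_p$.

Take $\Phi\in V_\KKK$ with $j_{s_0}(\Phi)=v$. Since $Z$ is closed, $\Phi$ is good at all but finitely
many points. Let $\Sigma$ consist of these exceptions together with $\infty,s_1,\ldots,s_4$; note
that~$s_0\notin\Sigma$. By weak approximation and Lemma~\ref{lemma:point}, there is $\Psi\in V_\KKK$
such that
$$
j_{s_0}(\Psi)=v',\qquad j_{s_i}(\Psi)=(F_i,0)\ \text{ for } 1\le i\le 4,
$$
and $j_s(\Psi)\notin Z$ for all other~$s\in\Sigma$. Thus $\Psi$ is good at every point of~$\Sigma$.

Consider the condition that $\Phi$ and $\Psi$ are regular at $s\neq\infty$, and that $j_s(\Phi)$ and
$j_s(\Psi)$ span a plane meeting $Z$ only at~$0$. It is Zariski open, and it holds at~$s_0$. Let
$\Sigma'$ be the finite set of points outside $\Sigma$ where it fails. Choose $\varphi\in\KKK^*$ with
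poles of large order at the points of~$\Sigma$ and zeros of large order at the points of~$\Sigma'$, and
set
$$
\Theta=\Phi+\varphi^p\Psi.
$$
At a point of $\Sigma'$ the element $\Theta$ is close to~$\Phi$, and at a point of $\Sigma$ the element
$\varphi^{-p}\Theta$ is close to~$\Psi$. So $\Theta$ is good at these points. Let $s$ be any other
point. Since $\varphi^p$ has zero derivative, we have
$$
j_s(\Theta)=j_s(\Phi)+\varphi(s)^pj_s(\Psi)\notin Z
$$
if $\varphi$ is regular at~$s$, and $j_s(\varphi^{-p}\Theta)=j_s(\Psi)\notin Z$ otherwise.

Therefore, the closure $Y$ of $\{\Theta=0\}$ is smooth. For $1\le i\le 4$, its fiber over $s_i$
is~$\{F_i=0\}$. Hence $S$ is smooth, the elements $a_i$, $b_j$, and $\delta$ are non-zero, and
$\lambda$ is not constant. Finally, the values of a $V$-valued binary form of degree $d$ span a space
of dimension at most~$d+1$, so~$d\ge 3$.
\end{proof}

We fix such a threefold $Y$ and its generic fiber $S$ for the rest of the paper. The group $\Bir(S)$ is
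a subgroup of~$\Bir(Y)$, and $\iota$ acts on $Y$ biregularly.

\section{Birational selfmaps}
\label{section:Bir}

We turn to the group $\Bir(Y_\LLL)$, where $\LLL$ is an arbitrary field of characteristic~$p$. Let
$h_1,\ldots,h_4$ be the pullbacks to $Y$ of the class of a point on the four factors
of~$P\times\PP^1$. By adjunction, $K_Y=(d-2)h_4$. So the following standard lemma applies to~$Y_\LLL$.

\begin{lemma}\label{lemma:pseudo}
Let $W$ be a smooth projective variety whose canonical linear system is base point free.
Then~$\Bir(W)=\PsAut(W)$.
\end{lemma}

\begin{proof}
A birational selfmap $f$ is defined at the generic point of every prime divisor~$D$, and $f^*$ is an
automorphism of~$H^0(W,K_W)$. If $f$ were not \'etale at this generic point, then all forms $f^*\omega$
would vanish along~$D$, and $D$ would lie in the base locus. Hence $f$ is \'etale, and therefore an
open embedding, outside a subset of codimension at least~$2$. The same holds for~$f^{-1}$.
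\end{proof}

We use the Lefschetz theorem for Picard groups in the following form.

\begin{theorem}[{\cite[Expos\'e~XII, Corollaire~3.6]{SGA2}}]\label{theorem:Lefschetz}
Let $W$ be a smooth projective variety of dimension at least $4$ over an algebraically closed field.
Let $D\subset W$ be a smooth ample divisor such that $H^i(D,\cO_D(-mD))=0$ for $i=1,2$ and
all~$m\ge 1$. Then the restriction map $\Pic(W)\to\Pic(D)$ is an isomorphism.
\end{theorem}

By the K\"unneth formula, for $m\ge 1$ the sheaf $\cO(-mY)$ on $(\PP^1)^4$ has no cohomology in degrees
less than~$4$. Hence $\cO_Y(-mY)$ has no cohomology in degrees less than~$3$, and
$$
\Pic(Y_{\bar{\LLL}})=\ZZ h_1\oplus\ZZ h_2\oplus\ZZ h_3\oplus\ZZ h_4.
$$
A pseudo-automorphism acts on this group and fixes~$K_Y$, so it fixes~$h_4$. The complete linear system
$|h_4|$ defines the projection to the last factor. Thus a pseudo-automorphism preserves this fibration.
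It induces a semilinear selfmap of the generic fiber, which is an isomorphism because the fiber is a
smooth projective surface. The quotient $\Pic(Y_{\bar{\LLL}})/\ZZ h_4$ with the intersection form of
the generic fiber is the lattice~$\Lambda$. We obtain a homomorphism
$$
\rho\colon\Bir(Y_{\bar{\LLL}})\longrightarrow\OO(\Lambda).
$$

\begin{lemma}\label{lemma:kernel}
The kernel of $\rho$ is finite. In particular, $\Bir(Y_\LLL)$ is a countable virtually free group.
\end{lemma}

\begin{proof}
An element $f$ of the kernel sends $h_i$ to $h_i+m_ih_4$ for $1\le i\le 3$. The sheaf
$\cO(-1,-2,-2,m-d)$ has no cohomology, so that
$$
h^0(Y,h_1+mh_4)=\max\{2(m+1),\,0\},
$$
and similarly for $h_2$ and~$h_3$. Since $f$ preserves the dimensions of complete linear systems,
all $m_i$ vanish. Thus $f$ preserves each of the four pencils $|h_i|$, and so it is induced by an
element of~$\PGL_2(\bar{\LLL})^4$.

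We see that the kernel is the group of points of a linear algebraic group acting faithfully
on~$Y_{\bar{\LLL}}$. A variety with a non-trivial action of a connected linear algebraic group is
birational to a product with~$\PP^1$, see~\cite{Matsumura}. This is not the case for~$Y_{\bar{\LLL}}$,
because~$H^0(Y,K_Y)\neq 0$. Hence the kernel is finite. The second assertion follows from
Lemma~\ref{lemma:lattice}.
\end{proof}

Given a separable quadratic extension $\LLL'\supset\LLL$ and a projective variety $W$ over $\FFF_p$ with
an action of~$\iota$, denote by $W^\iota$ the form of $W_\LLL$ obtained by twisting the Galois action on
$W_{\LLL'}$ by~$\iota$.

\begin{corollary}\label{corollary:twist}
The group $\Bir(Y^\iota)$ is finite.
\end{corollary}

\begin{proof}
This group consists of the elements $f\in\Bir(Y_{\LLL'})$ whose Galois conjugate equals~$\iota f\iota$.
The classes $h_i$ are defined over~$\FFF_p$, so Galois conjugate maps have the same image under~$\rho$.
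Hence $\rho(f)$ commutes with~$\rho(\iota)$. It remains to apply Lemmas~\ref{lemma:lattice}
and~\ref{lemma:kernel}.
\end{proof}

Let $H\subset\Bir(S)$ be the group generated by $u$ and~$g$.

\begin{corollary}\label{corollary:free}
The group $H$ contains a non-abelian free subgroup.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:differentials}, the differential of $g^mug^{-m}$ at $o$ is
$$
(\xi,\eta)\mapsto\Big(\xi,\ \eta-\lambda^{2m}\frac{\delta}{b_0b_1^2}\xi\Big).
$$
These maps are pairwise distinct, so they generate an infinite abelian group of exponent~$p$. A
quotient of a virtually cyclic group has no such subgroup. Hence $H$ is not virtually cyclic. On the
other hand, it is virtually free by Lemma~\ref{lemma:kernel}.
\end{proof}

\section{Blow ups}
\label{section:blow-ups}

We now obtain the variety of Theorem~\ref{theorem:main} by blowing up~$Y$.

For $c\in\KKK$, consider the smooth germ of a curve $x_1=cx_3^2$ on $S$ at~$o$. Blow up the point~$o$,
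and then, twice in succession, the point over $o$ of the proper transform of this germ. Perform the
same three blow ups on~$Y$, taking for each center the closure of the corresponding $\KKK$-point of the
generic fiber. Each center is a section of the projection to~$\PP^1$, and hence a smooth curve. The
result is a smooth projective threefold $X_c$ over~$\FFF_p$.

Let $\cE_c$ be the set of the three exceptional divisors of $X_c\to Y$, viewed as valuations of the
function field of~$Y$. The first two of them do not depend on~$c$. The third one arises from the point
$x_1/x_3^2=c$ on the second exceptional curve. So the sets $\cE_c$ are pairwise distinct. By
Lemma~\ref{lemma:pseudo}, every element of $\Bir(Y_\LLL)$ permutes the prime divisors of~$Y_\LLL$.
Therefore,
\begin{equation}\label{eq:criterion}
f\in\Bir(Y_\LLL)\text{ is a pseudo-isomorphism }(X_c)_\LLL\dashrightarrow(X_{c'})_\LLL
\iff f(\cE_c)=\cE_{c'}.
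\end{equation}

\begin{lemma}\label{lemma:affine}
The group $H$ acts on $\KKK$ by affine transformations so that $f(\cE_c)=\cE_{f(c)}$ for all~$f\in H$.
The linear part of the transformation given by $g$ is~$\lambda^{-3}$. Furthermore, $\iota$ lifts to an
automorphism of $X_c$ for every~$c$.
\end{lemma}

\begin{proof}
Let $f$ be either $\iota$ or an element of~$H$. By Lemma~\ref{lemma:differentials}, the map $f$ is
biregular near~$o$, fixes this point, and preserves the tangent line~$\xi=0$. So there are
$\alpha,\beta\in\KKK^*$ and $\varepsilon\in\KKK$ such that
$$
f^*x_1\equiv\alpha x_1+\varepsilon x_3^2 \pmod{x_1^2,\ x_1x_3,\ x_3^3},\qquad
f^*x_3\equiv\beta x_3\pmod{x_1,\ x_3^2}.
$$
The image of the germ $x_1=cx_3^2$ agrees to second order with the germ $x_1=c'x_3^2$, where
$$
c'=\frac{\alpha c+\varepsilon}{\beta^2}.
$$
The three centers depend only on the $2$-jet of the germ, so~$f(\cE_c)=\cE_{c'}$. For $g$ one has
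$\alpha=\lambda^{-1}$ and~$\beta=\lambda$. For $\iota$ one has $\iota^*x_1=x_1$ and $\beta=-1$, so
that~$c'=c$. Thus $\iota$ preserves all three centers and lifts to~$X_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}}]
Since $\lambda$ is not a root of unity, the affine transformation given by $g$ has a single fixed point,
and all its other orbits are infinite. Choose $c\in\{0,1\}$ that is not fixed. Then the elements
$c_m=g^m(c)$, $m\in\ZZ$, are pairwise distinct.

Suppose first that $n=3$, and put~$X=X_c$. By~\eqref{eq:criterion}, the group $A=\PsAut(X_\LLL)$ is the
stabilizer of $\cE_c$ in the countable virtually free group~$\Bir(Y_\LLL)$. So $A\cap H$ is the
stabilizer of $c$ in~$H$, and it has infinite index in~$H$. It contains the kernel $N$ of the action of
$H$ on~$\KKK$. The affine group is solvable, so $N$ is infinite by Corollary~\ref{corollary:free}.
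By Lemma~\ref{lemma:not-fg}, the group $A$ is not finitely generated. Hence a free subgroup of finite
index in $A$ has countably infinite rank, which proves~(i).

By Lemma~\ref{lemma:affine}, we have smooth projective threefolds $X_{c_m}^\iota$ over~$\LLL$, each
with a birational morphism to~$Y^\iota$. Over $\LLL'$ the map $g^m$ is a pseudo-isomorphism from $X$
to~$X_{c_m}^\iota$. A pseudo-isomorphism between $X_{c_m}^\iota$ and $X_{c_l}^\iota$ over $\LLL$ is an
element of $\Bir(Y^\iota)$ that sends $\cE_{c_m}$ to~$\cE_{c_l}$. By Corollary~\ref{corollary:twist},
for a given $m$ such an element exists only for finitely many~$l$. Therefore, the threefolds
$X_{c_m}^\iota$ fall into infinitely many classes, which proves~(ii).

Now suppose that $n>3$. Let $C$ be a smooth projective curve of genus at least $2$ over~$\FFF_p$, and
put
$$
T=C^{n-3},\qquad X=X_c\times T.
$$
The canonical linear system of $Y\times T$ is base point free, so~\eqref{eq:criterion} holds for the
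products with~$T$ as well. Since $H^1(Y,\cO_Y)=0$, every rational map from $Y$ to $C$ over any field is
constant. Hence birational selfmaps of $(Y\times T)_\LLL$ and of $Y^\iota\times T_\LLL$ descend to
birational selfmaps of~$T_\LLL$, and the latter form a finite group. It follows that
$\PsAut\big((X_c)_{\LLL(T)}\big)$ has finite index in~$\PsAut(X_\LLL)$, so (i) reduces to the
three-dimensional case over the field~$\LLL(T)$. Likewise, the group $\Bir(Y^\iota\times T_\LLL)$ is
finite by Corollary~\ref{corollary:twist} applied over~$\LLL(T)$. The previous argument for the
varieties $X_{c_m}^\iota\times T_\LLL$ now gives~(ii).
\end{proof}

\begin{remark}\label{remark:biregular}
Suppose that a biregular automorphism of a smooth projective variety over a finite field fixes a smooth
projective curve pointwise. Then it acts on the normal bundle with finite order, because the
endomorphism ring of this bundle is finite. In contrast, the eigenvalues of $g$ on the normal space at
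the generic point of $\{o\}\times\PP^1\subset Y$ are the non-constant functions~$\lambda^{\pm1}$. So the
indeterminacy of $g$ is essential for the construction.
\end{remark}

\end{document}
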